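\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\XX{\mathbb{X}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\cE{\mathcal{E}}
\def\Var{\operatorname{Var}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[The Poisson equation without geometric ergodicity]{On the Poisson equation for Metropolis-Hastings chains without geometric ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson equation, control variates, Metropolis-Hastings algorithm, asymptotic variance, Dirichlet form, subgeometric ergodicity}
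\subjclass[2020]{60J05, 60J22}

\begin{document}

\begin{abstract}
Mijatovi\'c and Vogrinc construct control variates for a Markov chain by solving the Poisson equation of a finite-state approximation. They prove that the asymptotic variance can be made arbitrarily small for geometrically ergodic Metropolis-Hastings chains, under continuity, positivity and growth conditions. We show that none of these conditions is needed: their scheme achieves this for every ergodic reversible chain and every square-integrable function with finite asymptotic variance. The new ingredient is the choice of the point that represents the tail of the state space. With the original choice the variances can tend to infinity. We also extend their theorem to non-reversible chains under a subgeometric drift condition, and determine the optimal order of decay of the variances in the geometric case.
\end{abstract}

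\maketitle

\section{Introduction}

Let $(\Phi_k)_{k\ge0}$ be a Markov chain on a space $\cX$, with transition kernel $P$ and invariant law $\pi$. The accuracy of the average $S_k(F)=\frac1k\sum_{i=1}^kF(\Phi_i)$ as an estimator of $\pi(F)$ is measured by the \emph{asymptotic variance} $\sigma_F^2$ in the Central Limit Theorem
\begin{equation}\label{CLT}
\sqrt k\,\big(S_k(F)-\pi(F)\big)\overset{d}{\longrightarrow}N(0,\sigma_F^2).\tag{CLT}
\end{equation}
For bounded $G$, the function $PG-G$ has mean zero and can be added to $F$ as a control variate. The ideal $G$ is a solution $\hat F$ of the \emph{Poisson equation}
\begin{equation}\label{PE}
\hat F-P\hat F=F-\pi(F),\tag{PE}
\end{equation}
since it makes $F+PG-G$ constant. Approximations to $\hat F$ have been designed for many particular models and samplers, see e.g.~\cite{Hen,DK,ADT,LTD}. Mijatovi\'c and Vogrinc~\cite{MV} proposed the following construction, which makes sense for any chain.

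\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\centerline{\textbf{Scheme} (from~\cite{MV})}
\smallskip
\textbf{Input:} $P$, $F$ and an \emph{allotment} $\XX$, that is, a measurable partition $J_0,\dots,J_m$ of $\cX$ with a \emph{representative} $a_j\in J_j$ in each cell.

(I) Form the stochastic matrix $p_{ij}:=P(a_i,J_j)$.

(II) Find a solution $\hat f$ of the Poisson equation for $p$ and $j\mapsto F(a_j)$.

\textbf{Output:} the step function $\tilde F_\XX:=\sum_{j=0}^m\hat f(j)1_{J_j}$.}}
\medskip

Write $\sigma^2(\XX)$ for the asymptotic variance of $F+P\tilde F_\XX-\tilde F_\XX$. The main theorem of~\cite{MV} (Theorem~2.6 there) gives $\sigma^2(\XX_n)\to0$ along every so-called exhaustive sequence of allotments. It assumes that $P$ is a Metropolis-Hastings kernel on $\RR^d$ with continuous positive target and proposal densities, that a geometric drift condition holds, and that $F$ is a.e.\ continuous and dominated by the drift function. This leaves out slowly mixing chains, such as Random walk Metropolis for a heavy-tailed target~\cite{MeT}.

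Our main result (Theorem~\ref{main}) removes all of these assumptions:

\smallskip
\noindent\emph{for every ergodic reversible chain and every $F\in L^2(\pi)$ with finite asymptotic variance, the Scheme makes the asymptotic variance arbitrarily small.}
\smallskip

\noindent No bounded $G$ can turn an infinite asymptotic variance into a finite one, so the condition on $F$ is necessary as well as sufficient. The Scheme itself is unchanged. What changes is the representative of the tail cell $J_0$. In~\cite{MV} it lies near the boundary of the tail, and we show that this can lead to $\sigma^2(\XX_n)\to\infty$ even for bounded continuous $F$ (Proposition~\ref{counter}). We place it outside the tail, by a quantile rule that does not involve $\pi(F)$. Under the continuity assumptions of~\cite{MV}, any sufficiently fine partition of the remaining region then works, with arbitrary representatives (Corollary~\ref{MHcor}).

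Three further results complete the picture. Theorem~\ref{drift} contains~\cite[Thm~2.6]{MV} as a special case and extends it to non-reversible and subgeometric chains. A non-reversible extension was suggested in~\cite[Rem.~2.8]{MV}. Theorem~\ref{cont} shows that, for continuous data and allotments that may depend on $\hat F$, neither reversibility nor a drift condition is needed. Theorem~\ref{rate} shows that, for regular geometrically ergodic chains, the best variance attainable with $m$ cells is of order $m^{-2}$ in every dimension. It also proves that the squared mesh in the bound of~\cite[Thm~4.1]{MV} is sharp, as the numerical results in~\cite[Sec.~5.2.1]{MV} suggested.

Several ingredients are known. Sending the tail to one fixed state is a classical truncation method, used for stationary laws on general spaces in~\cite{HL,IG}. For countable chains, Liu, Liu and Zhao~\cite{LLZ} prove pointwise convergence of the resulting solutions of~\eqref{PE}. They also prove convergence of the variance constant of the truncated chain, assuming second moments of regeneration cycles. A posteriori bounds for truncations are given in~\cite{MGL}. These results do not concern $\sigma^2(\XX)$, which is computed under the original dynamics. Bounding an aggregation error by the oscillation of the exact solution over the cells is an idea from dynamic programming~\cite{TVR}. The variational description of the asymptotic variance comes from~\cite{KV}, and the related Galerkin approach to control variates appears in~\cite{RS}.

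Section~\ref{sec:main} states the convergence results, which are proved in Sections~\ref{sec:rev} and~\ref{sec:nonrev}. Section~\ref{sec:rate} treats the rate. Section~\ref{sec:app} contains applications and the counterexample. The required allotments are constructed in Appendix~\ref{app}.

\section{Assumptions and the main results}\label{sec:main}

Throughout, $\cX$ is a measurable space with measurable singletons, $\Phi$ is stationary and ergodic under $\PP$, and $\bar F:=F-\pi(F)$. Functions are measurable and defined at every point. We write $\pi(g;B):=\pi(g1_B)$ and
$$\nabla G:=G(\Phi_1)-G(\Phi_0),\qquad \cE(G,H):=\tfrac12\EE[\nabla G\,\nabla H],\qquad \cE(G):=\cE(G,G).$$
If $G,H\in L^2(\pi)$, or if one is bounded and the other integrable, then
\begin{equation}\label{green}
2\cE(G,H)=\pi\big(G(H-PH)\big)+\pi\big(H(G-PG)\big).
\end{equation}
For reversible $P$ the two terms on the right are equal.

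Given an allotment, let $a(x)$ be the representative of the cell containing $x$. We call the allotment \emph{proper} if $p$ has a single recurrent class. The output $G=\tilde F_\XX$ is then determined, up to an additive constant, by
\begin{equation}\label{colloc}
G=G\circ a,\qquad (G-PG)(a_j)=F(a_j)-c\quad(0\le j\le m)\quad\text{for some }c\in\RR.
\end{equation}
Here $c$ is necessarily the mean of $F$ under the invariant law of $p$.

The Metropolis-Hastings kernel on $\RR^d$ with target density $\pi$ and proposal density $q$ is reversible and has the form
\begin{equation}\label{kernel}
P(x,dy)=\kappa(x,y)dy+(1-\bar\kappa(x))\delta_x(dy),\qquad\bar\kappa(x):=\int\kappa(x,y)dy,
\end{equation}
with $\kappa(x,y)=\min\{q(x,y),\pi(y)q(y,x)/\pi(x)\}$, read as $q(x,y)$ if $\pi(x)=0$. The assumptions of~\cite{MV} are listed next. We impose them only where we say so.
\begin{enumerate}
\item[A1:] $PW\le\lambda W+b_01_C$, where $\lambda\in(0,1)$, $b_0>0$, $C$ is compact, and $W\ge1$ is continuous, has bounded sublevel sets and satisfies $\pi(W^2)<\infty$.
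\item[A2:] $\pi$ is continuous and positive.
\item[A3:] $q$ is continuous, positive and bounded.
\end{enumerate}
A sequence of allotments that is \emph{exhaustive} for $W$ in the sense of~\cite{MV} satisfies, for some $\delta_n\to0$,
\begin{equation}\label{exh}
\inf_{J_0^n}W\to\infty,\qquad W\circ a^n\le(1+\delta_n)W,\qquad|a^n(x)-x|\le\delta_n\ \text{ for }x\notin J_0^n.
\end{equation}

Under A2--A3, $\kappa$ is continuous and positive, and $\kappa(x,y)\le\|q\|_\infty\pi(y)/\pi(x)$. The Dominated Convergence Theorem (DCT) therefore gives
\begin{equation}\label{L1}
\lim_{x'\to x}\int|\kappa(x',y)-\kappa(x,y)|\,|h(y)|\,dy=0\qquad\text{for }h\in L^1(\pi).
\end{equation}
We will also use that the equation $(h-Ph)(x)=g(x)$ can be rewritten as
\begin{equation}\label{solve}
h(x)=\frac1{\bar\kappa(x)}\Big(g(x)+\int\kappa(x,y)h(y)dy\Big).
\end{equation}

\subsection{Reversible chains}
The only assumption on $F$ is
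\begin{equation}\label{FV}
F\in L^2(\pi)\qquad\text{and}\qquad\sup_k\,k\Var(S_k(F))<\infty.\tag{FV}
\end{equation}
For $A\subseteq\cX$ let $T_A:=\min\{k\ge0:\Phi_k\notin A\}$ and
$$t_A(x):=\EE_x[T_A],\qquad R_Ag(x):=\EE_x\Big[\sum_{k<T_A}g(\Phi_k)\Big].$$
If $t_A$ and $g1_A$ are bounded, then $R_Ag$ is bounded, vanishes off $A$, and satisfies $R_Ag-PR_Ag=g$ on $A$.

\begin{defin}\label{anchored}
\begin{enumerate}[(a)]
\item A set $A$ with $\pi(A)>0$ is a \emph{core} if $t_A$ and $F1_A$ are bounded.
\item On a core $A$ define $c_A:=R_AF/t_A$ and $\mu_A(dx):=t_A(x)\pi(dx)/\pi(t_A)$. A point $z\in A$ is \emph{central} if both $\mu_A(c_A\le c_A(z))$ and $\mu_A(c_A\ge c_A(z))$ are at least $1/4$.
\item An allotment $\XX$ is \emph{anchored} at $(A,z)$, where $A$ is a core and $z\in A$, if $J_0=(\cX\setminus A)\cup\{z\}$ and $a_0=z$. In this case put
$$w:=R_A(F-c_A(z)),\qquad\rho:=\big(|t_A\circ a-t_A|+|w\circ a-w|\big)1_{\cX\setminus J_0}.$$
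The \emph{defect} of $\XX$ is
$$d(\XX):=\|t_A\|_\infty\big(1+\sup_A|F|\big)\Big(\pi(\rho)+\max_{0\le i\le m}P\rho(a_i)\Big).$$
\end{enumerate}
\end{defin}

Central points form a set of $\mu_A$-measure at least $1/2$. The defect takes the place of the mesh on a space without a metric. For fixed $(A,z)$ it can be made arbitrarily small (Appendix~\ref{app}).

\begin{thm}\label{main}
Let $P$ be reversible and let $F$ satisfy~\eqref{FV}.
\begin{enumerate}[(a)]
\item There are proper allotments $\XX_n$ with $\sigma^2(\XX_n)\to0$.
\item Let $A_n$ be any cores with $\pi(A_n)\to1$ and $z_n$ any central point of $A_n$. If $\XX_n$ is anchored at $(A_n,z_n)$ and $d(\XX_n)\to0$, then $\XX_n$ is proper for large $n$ and $\sigma^2(\XX_n)\to0$.
\end{enumerate}
\end{thm}

For Metropolis-Hastings chains it is enough to control the \emph{mesh}, by which we mean the largest diameter of $J_1,\dots,J_m$.

\begin{cor}\label{MHcor}
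Let $P$ be an ergodic Metropolis-Hastings kernel with $q$ locally bounded, and let $F$ satisfy~\eqref{FV}. Let $A_n$ be bounded cores with $\pi(A_n)\to1$, and let $z_n\in A_n$ be central. There are $\delta_n>0$ such that the following holds for allotments $\XX_n$ anchored at $(A_n,z_n)$ with mesh at most $\delta_n$.
\begin{enumerate}[(a)]
\item If A2--A3 hold and $F$ is continuous $\pi$-a.e., then $\sigma^2(\XX_n)\to0$ for every choice of the representatives $a_j^n$, $j\ge1$.
\item If the cells $J_j^n$, $j\ge1$, have positive Lebesgue measure and their representatives are drawn uniformly from them, then $\sigma^2(\XX_n)\to0$ almost surely.
\end{enumerate}
Under A2--A3, every bounded set of positive measure on which $F$ is bounded is a core.
\end{cor}

\begin{rema}
\begin{enumerate}[(i)]
\item For bounded $G$, the sum $kS_k(PG-G)$ differs by a bounded term from a martingale with bounded increments. So if $F$ violates~\eqref{FV}, then so does $F+PG-G$.
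\item Reversibility cannot simply be deleted from Theorem~\ref{main}. For the deterministic chain $x\mapsto2x\bmod1$ and $F=1_{[0,1/2)}$, the variables $F(\Phi_i)$ are i.i.d. The sums of $PG-G$ telescope, so the asymptotic variance equals $1/4$ for every bounded $G$.
\end{enumerate}
\end{rema}

\subsection{Chains that need not be reversible}
We replace A1--A3 by the following conditions.
\begin{enumerate}
\item[B1:] There are $V,f\colon\cX\to[1,\infty)$, a set $C$ on which $V$ is bounded, constants $b,\varepsilon>0$ and a probability measure $\nu$ such that $PV\le V-f+b1_C$, and $P(x,\cdot)\ge\varepsilon\nu$ for $x\in C$.
\item[B2:] $\cE(V)<\infty$.
\end{enumerate}
Condition B2 asks for a second moment of the increment of $V$, and not of $V$ itself.

\begin{defin}\label{consistent}
For a sequence of allotments $\XX_n$ put
$$\omega_n(x):=|F(x)-F(a^n(x))|+\sum_jV(a_j^n)\,\big|P(x,J_j^n)-P(a^n(x),J_j^n)\big|.$$
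The sequence is \emph{consistent} if
\begin{enumerate}
\item[C1:] for large $n$, $V\circ a^n\le2V$ and $P(V\circ a^n)\le PV+f/2$;
\item[C2:] $\pi(J_0^n)\to0$ and $\pi(V\omega_n;\cX\setminus J_0^n)\to0$.
\end{enumerate}
\end{defin}

\begin{thm}\label{drift}
Assume B1--B2, let $F/f$ be bounded, and let $(\XX_n)$ be any consistent sequence. Then $\XX_n$ is proper for large $n$ and $\sigma^2(\XX_n)\to0$.
\end{thm}

Section~\ref{sec:geom} derives~\cite[Thm~2.6]{MV} from this result. Section~\ref{sec:app} shows that, under A2--A3, it covers every continuous weight $f$ for which the asymptotic variances are finite, and that B2 cannot be dropped.

\begin{thm}\label{cont}
Let $P$ be any kernel of the form~\eqref{kernel} such that $\kappa>0$ and $x\mapsto\kappa(x,\cdot)$ is continuous in $L^1(dy)$. Let $F\in L^1(\pi)$ be continuous. Suppose that~\eqref{PE} has a $\pi$-a.e.\ solution for which $\hat F(\Phi_1)-P\hat F(\Phi_0)$ is square-integrable. Then there are proper allotments $\XX_n$ with $\sigma^2(\XX_n)\to0$.
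\end{thm}

\begin{rema}
Brown, Rosenthal and Zhou~\cite{BRZ} recently characterised~\eqref{CLT} for ergodic chains by the existence of such a solution. Our proofs do not use their result. Theorem~\ref{cont} is purely an existence statement, as its cells and representatives are built from $\hat F$ and $\pi(F)$. We do not know whether its conclusion holds for all positive Harris chains without continuity assumptions.
\end{rema}

\section{Proof of Theorem~\ref{main}}\label{sec:rev}

\subsection{Overview of the proof}
The argument in~\cite{MV} rests on geometric ergodicity of the finite chains, uniformly in $n$. We use instead a concave functional $\Lambda$ whose near-maximisers are good control variates (Section~\ref{sec:var}). Among the functions that vanish off a core $A$, the maximiser is $R_A\bar F$. As its defect tends to zero, an anchored allotment produces (Section~\ref{sec:disc})
\begin{equation}\label{w}
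w=R_A\bar F-\big(c_A(z)-\pi(F)\big)t_A.
\end{equation}
The second term lowers $\Lambda$ by $(c_A(z)-\pi(F))^2\pi(t_A)$. Since $\pi(t_A)$ tends to infinity as $A$ grows, convergence of $c_A(z)$ to $\pi(F)$ is not enough. Section~\ref{sec:trunc} shows that at central points the convergence is always fast enough.

\subsection{Controlling the asymptotic variance}\label{sec:var}
We recall the following facts from~\cite{KV}. Let $P$ be reversible and let $g\in L^2(\pi)$ have mean zero and spectral measure $E_g$. Put
$$\|g\|_{-1}^2:=\int\frac{E_g(ds)}{1-s}=\sup_{v\in L^2(\pi)}\big(2\pi(gv)-\cE(v)\big).$$
Then
\begin{equation}\label{KV}
\lim_{k\to\infty}k\Var(S_k(g))=2\|g\|_{-1}^2-\pi(g^2)\in[0,\infty],
\end{equation}
and if this limit is finite, \eqref{CLT} holds for $g$ with this variance.

Define
$$\Lambda(v):=2\pi(\bar Fv)-\cE(v),\qquad\Lambda^*:=\sup_{v\in L^2(\pi)}\Lambda(v),\qquad\Delta(G):=\bar F+PG-G.$$
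For $F\in L^2(\pi)$, condition~\eqref{FV} says that $\Lambda^*<\infty$. For $G,v\in L^2(\pi)$ we have $2\pi(\Delta(G)v)-\cE(v)=\Lambda(G+v)-\Lambda(G)$, so $\|\Delta(G)\|_{-1}^2=\Lambda^*-\Lambda(G)$. Also $\|v-Pv\|_{-1}^2=\cE(v)\le2\pi(v^2)$. By~\eqref{KV} and the triangle inequality,
\begin{equation}\label{control}
\sigma^2_{F+PG-G}\le4\big(\Lambda^*-\Lambda(w)\big)+8\pi\big((G-w)^2\big)\qquad\text{for all }G,w\in L^2(\pi).
\end{equation}

\subsection{Truncation}\label{sec:trunc}

\begin{prop}\label{trunc}
Let $A_n$ and $z_n$ be as in Theorem~\ref{main}(b), and let $w_n$ be given by~\eqref{w}. Then $\Lambda(w_n)\to\Lambda^*$.
\end{prop}

\begin{proof}
Write $h_n:=R_{A_n}\bar F$ and $t_n:=t_{A_n}$. If $v\in L^2(\pi)$ vanishes off $A_n$, then reversibility gives $\cE(h_n,v)=\pi(\bar Fv)$ and $\cE(t_n,v)=\pi(v)$. In particular $\cE(t_n)=\pi(t_n)$. Since $\cE(|v|)\le\cE(v)$, every such $v$ satisfies
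\begin{align}
\Lambda(h_n+v)&=\Lambda(h_n)-\cE(v),\label{pyth}\\
\pi(|v|)&=\cE(t_n,|v|)\le\big(\pi(t_n)\cE(v)\big)^{1/2}.\label{torsion}
\end{align}
For $\ell\in\NN$, stationarity gives $\PP(T_{A_n}\ge\ell)\ge1-\ell\pi(\cX\setminus A_n)$. Hence $\pi(t_n)\to\infty$.

Fix $\eta>0$ and $v\in L^2(\pi)$ with $\Lambda(v)>\Lambda^*-\eta^2$. The functions $v_n:=v1_{A_n}$ converge to $v$ in $L^2(\pi)$, so $\Lambda(v_n)>\Lambda^*-\eta^2$ for large $n$. Applying~\eqref{pyth} to $v_n-h_n$, we find
$$\Lambda(h_n)>\Lambda^*-\eta^2\qquad\text{and}\qquad\cE(v_n-h_n)<\eta^2.$$
Then~\eqref{torsion} yields $\pi(|h_n|)\le\pi(|v|)+\eta\,\pi(t_n)^{1/2}$. As $\eta$ was arbitrary,
\begin{equation}\label{two}
\Lambda(h_n)\to\Lambda^*\qquad\text{and}\qquad\pi(|h_n|)^2/\pi(t_n)\to0.
\end{equation}

Put $\bar c_n:=c_{A_n}(z_n)-\pi(F)$. Because $z_n$ is central, $|c_{A_n}-\pi(F)|\ge|\bar c_n|$ on a set of $\mu_{A_n}$-measure at least $1/4$. On $A_n$ we have $c_{A_n}-\pi(F)=h_n/t_n$, and therefore
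$$|\bar c_n|\le4\int_{A_n}\frac{|h_n|}{t_n}\,d\mu_{A_n}=\frac{4\pi(|h_n|)}{\pi(t_n)}.$$
By~\eqref{pyth},
$$\Lambda(w_n)=\Lambda(h_n)-\bar c_n^{\,2}\pi(t_n)\ge\Lambda(h_n)-16\,\pi(|h_n|)^2/\pi(t_n),$$
and~\eqref{two} completes the proof.
\end{proof}

\subsection{Discretisation}\label{sec:disc}

\begin{prop}\label{disc}
Let $\XX$ be anchored at $(A,z)$, with $d(\XX)\le1/2$. Then $\XX$ is proper, and the output $G$ with $G(z)=0$ satisfies
$$\|G-w\|_{L^2(\pi)}\le4d(\XX)+2d(\XX)^{1/2}.$$
\end{prop}

\begin{proof}
Let $d_0:=\pi(\rho)+\max_iP\rho(a_i)$, so that $d_0\le d(\XX)\le1/2$. Put $\tau(0):=0$ and $\tau(i):=t_A(a_i)$ for $i\ge1$. For $i\ge1$,
$$(p\tau)(i)\le Pt_A(a_i)+P\rho(a_i)\le\tau(i)-\tfrac12.$$
So the chain driven by $p$ reaches $0$ from any state in expected time at most $2\|t_A\|_\infty$. In particular $\XX$ is proper.

By the definition of $c_A$ we have $w(z)=0$. Thus $w$ vanishes on $J_0$, and $|w\circ a-w|\le\rho$ everywhere. Put $e(i):=G(a_i)-w(a_i)$ and $r(i):=P(w\circ a-w)(a_i)$, so that $e(0)=0$ and $|r|\le d_0$. All representatives lie in $A$, where $w-Pw=F-c_A(z)$. Subtracting this from~\eqref{colloc} gives
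$$e-pe=r+c_A(z)-c.$$
Integration against the invariant law of $p$ shows that $|c_A(z)-c|\le d_0$. Hence $|e-pe|\le2d_0$. Optional stopping at the hitting time of $0$ gives
$$\|G-w\circ a\|_\infty=\max_i|e(i)|\le4d_0\|t_A\|_\infty\le4d(\XX).$$
Finally, $\|w\|_\infty\le2\|t_A\|_\infty\sup_A|F|$, so $\pi((w\circ a-w)^2)\le2\|w\|_\infty\pi(\rho)\le4d(\XX)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Part (b) follows by inserting Propositions~\ref{trunc} and~\ref{disc} into~\eqref{control}. Part (a) follows from (b) and Proposition~\ref{exist}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{MHcor}}]
Fix a bounded core $A$ and $z\in A$. The function $\rho$ is bounded uniformly over the allotments anchored at $(A,z)$, and it vanishes off $A$ and at the representatives. Therefore
$$P\rho(a_i)\le\sup_{A\times A}q\cdot\int\rho(y)dy.$$
Since $\pi$ has a density, it follows that $d(\XX)$ is bounded, and tends to zero whenever $\int\rho(y)dy$ does. We claim that this integral tends to zero along any sequence of allotments with vanishing mesh (in mean, in case (b)). Let $h\in\{t_A,w\}$.

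In case (a), \eqref{L1} and~\eqref{solve} show that the restriction of $h$ to $A$ is continuous a.e. The claim follows from the DCT.

In case (b), the mean of $\int_{\RR^d\setminus J_0}|h\circ a-h|\,dy$ equals
$$\sum_{j\ge1}\frac1{|J_j|}\int_{J_j}\int_{J_j}|h(x)-h(y)|\,dx\,dy,$$
where $|J_j|$ is the Lebesgue measure of $J_j$. This is a seminorm in $h$, bounded by $2\int_A|h|\,dy$. It tends to zero with the mesh if $h$ is uniformly continuous, and so by density for every integrable $h$.

We can therefore choose $\delta_n$ so that $d(\XX_n)$ in case (a), and its mean in case (b), is at most $n^{-2}$. Then $d(\XX_n)\to0$ (almost surely in case (b)) and Theorem~\ref{main}(b) applies.

For the last assertion, let $A$ be bounded. The function $x\mapsto\int_{\RR^d\setminus A}\kappa(x,y)dy$ is continuous and positive. It is thus bounded away from zero on $A$, and so $t_A$ is bounded.
\end{proof}

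\section{Proofs of Theorems~\ref{drift} and~\ref{cont}}\label{sec:nonrev}

\subsection{Overview of the proofs}
Suppose that $\hat F$ solves~\eqref{PE} and that $\hat F(\Phi_1)-P\hat F(\Phi_0)$ is square-integrable. Let $G$ be bounded and $H:=\hat F-G$. Then
$$\sum_{i=1}^k\Delta(G)(\Phi_i)=\sum_{i=1}^k\big(H(\Phi_{i+1})-PH(\Phi_i)\big)+H(\Phi_1)-H(\Phi_{k+1}).$$
By the CLT for stationary ergodic square-integrable martingale differences~\cite{Bil}, \eqref{CLT} holds for $F+PG-G$, with
\begin{equation}\label{mart}
\sigma^2_{F+PG-G}=\EE\big[(H(\Phi_1)-PH(\Phi_0))^2\big]\le\min\{2\cE(H),\pi(H^2)\}.
\end{equation}

For Theorem~\ref{drift} we show that $\cE(\hat F-\tilde F_{\XX_n})\to0$. The outputs are dominated by a multiple of $V$, but $V$ need not be in $L^2(\pi)$, so the DCT does not apply. We prove instead that their squared increments are uniformly integrable. The delicate term comes from $J_0^n$, where C2 says nothing about $\omega_n$. It is controlled by the cut-off function of Lemma~\ref{cutoff}. Theorem~\ref{cont} follows from~\eqref{mart} and the intermediate value theorem.

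\subsection{Auxiliary estimates}
The first lemma is a version of a known bound, see~\cite{GM,GLL}. We prove it because we need a constant that depends only on $b$ and $\varepsilon$. Put $K:=2(1+2b)(1+b/\varepsilon)$.

\begin{lem}\label{apriori}
Let $Q$ be a Markov kernel with an invariant law $\mu$, and let $V,f\ge1$ with $\mu(V)<\infty$. Suppose that $QV\le V-f/2+b1_C$ and that $Q(x,\cdot)\ge\varepsilon\nu$ on $C$. Then $\mu(f)\le2b$ and bounded $Q$-harmonic functions are constant. If $|g|\le f$, the equation $\hat g-Q\hat g=g-\mu(g)$ has a solution with $|\hat g|\le KV$.
\end{lem}

\begin{proof}
Integrating the drift inequality gives $1\le\mu(f)\le2b\mu(C)$. So $\mu(C)>0$, and hence $\nu(V)<\infty$. The non-negative kernel $\tilde Q:=Q-\varepsilon1_C\otimes\nu$ and the function $V':=V+b/\varepsilon$ satisfy $\tilde QV'\le V'-f/2$. Therefore $\sum_{k\ge0}\tilde Q^kf\le2V'$.

It follows that $\hat g:=\sum_{k\ge0}\tilde Q^k(g-\mu(g))$ satisfies $|\hat g|\le KV$ and $\hat g-Q\hat g=g-\mu(g)-\varepsilon\nu(\hat g)1_C$. Integration against $\mu$ shows that $\nu(\hat g)=0$. If $h$ is bounded and $Qh=h$, then $h-\nu(h)=\tilde Q^k(h-\nu(h))\to0$.
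\end{proof}

Write $[s]_M:=\max(-M,\min(s,M))$. For any function $U$, stationarity gives $\EE[\nabla[U]_M]=0$. By the DCT,
\begin{equation}\label{zero}
\EE[\nabla U]=0\qquad\text{whenever $\nabla U$ is integrable.}
\end{equation}

\begin{lem}\label{chain}
Let $\nabla H$ be integrable. Let $\theta\colon\RR\to\RR$ be non-decreasing, $1$-Lipschitz and bounded on the range of $H$. Then
$$\cE(\theta(H))\le\pi\big(\theta(H)(H-PH)\big)\le\cE(H).$$
\end{lem}

\begin{proof}
Let $\Theta$ be a primitive of $\theta$. By~\eqref{zero} for $U=\Theta(H)$, the middle term is the mean of
$$\nabla\Theta(H)-\theta(H(\Phi_0))\nabla H=\int_{H(\Phi_0)}^{H(\Phi_1)}\big(\theta(s)-\theta(H(\Phi_0))\big)ds.$$
Since $0\le\theta'\le1$ a.e., this integral lies between $\frac12(\nabla\theta(H))^2$ and $\frac12(\nabla H)^2$.
\end{proof}

Assume B1--B2 and put $g:=V-PV$, so that $g\ge f-b1_C$. Lemma~\ref{chain} gives $\pi(\min(V,r)g)\le\cE(V)$ for every $r\ge1$. Letting $r\to\infty$, and using that $V$ is bounded on $C$, we obtain
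\begin{equation}\label{moments}
\pi(V|g|)<\infty\qquad\text{and}\qquad\pi(V)\le\pi(Vf)<\infty.
\end{equation}

\begin{lem}\label{cutoff}
Assume B1--B2. Let $Z_r:=\min\{(V-r/2)^+,r/2\}$ and $L_r:=Z_r-PZ_r$. Then $\cE(Z_r)\to0$ and $\pi(V|L_r|)\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
The first limit follows from $|\nabla Z_r|\le|\nabla V|$ and the DCT.

Let $U_s:=(V-s)^+$. The function $U_s-PU_s$ has mean zero and is at most $|g|1_{\{V>s\}}$. Hence its norm in $L^1(\pi)$ is at most $2\pi(|g|;V>s)$. As $Z_r=U_{r/2}-U_r$, \eqref{moments} yields
$$r\,\pi(|L_r|)\le8\pi(V|g|;V>r/2)\to0.$$
On $\{V\ge r\}$ the function $Z_r$ is maximal, so $L_r\ge0$ there. Therefore $\pi(V|L_r|)\le\pi(VL_r)+2r\,\pi(|L_r|)$. By~\eqref{green},
$$\pi(VL_r)=2\cE(V,Z_r)-\pi(Z_rg).$$
Both terms tend to zero, by the first limit and the bound $Z_r\le V1_{\{V>r/2\}}$.
\end{proof}

\subsection{Convergence of the asymptotic variances}

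\begin{proof}[\textbf{Proof of Theorem~\ref{drift}}]
By linearity assume $|F|\le f$. By~\eqref{moments} and Lemma~\ref{apriori}, \eqref{PE} has a solution with $|\hat F|\le KV$. Lemma~\ref{chain} gives $\cE([\hat F]_M)\le\pi(|\hat F\bar F|)<\infty$ for all $M$. So $\cE(\hat F)<\infty$ by Fatou's lemma, and~\eqref{mart} applies.

For large $n$, C1 shows that the matrix $p$ of $\XX_n$ satisfies the hypotheses of Lemma~\ref{apriori}, with $V$, $f$ and $C$ restricted to the representatives and with the measure $j\mapsto\nu(J_j^n)$. Hence $\XX_n$ is proper and the constant $c_n$ in~\eqref{colloc} satisfies $|c_n|\le2b$. The output $G_n$ can be normalised so that
$$|G_n|\le KV\circ a^n\le2KV.$$
Put $D_n:=G_n-PG_n$. Comparing $D_n(x)$ with $D_n(a^n(x))=F(a^n(x))-c_n$ gives
\begin{equation}\label{resid}
|D_n-F+c_n|\le K\omega_n.
\end{equation}
Let $B_n:=\cX\setminus J_0^n$, $\gamma_n:=K\pi(V\omega_n;B_n)$ and $\psi(s):=(1+2b)\pi(Vf;V>s)$. Then $\gamma_n\to0$, $\psi(s)\to0$ as $s\to\infty$, and
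\begin{equation}\label{core}
\pi\big(V|D_n|;B_n\cap\{V>s\}\big)\le\psi(s)+\gamma_n\qquad\text{for }s\ge0.
\end{equation}

\emph{Step 1: the tail cell.} Let $\beta_n:=|G_n(a_0^n)\,\pi(D_n;J_0^n)|$ and $r_n:=\inf_{J_0^n}V$. Since $G_n$ is constant on $J_0^n$, we have $|G_n(a_0^n)|\le2Kr_n$. From $\pi(D_n^2)\le2\cE(G_n)$ we get a first bound,
$$\beta_n\le2Kr_n\big(2\pi(J_0^n)\cE(G_n)\big)^{1/2}.$$
Next, $Z_{r_n}=r_n/2$ on $J_0^n$, so~\eqref{green} gives
$$\tfrac12r_n\,\pi(D_n;J_0^n)=2\cE(Z_{r_n},G_n)-\pi(G_nL_{r_n})-\pi(Z_{r_n}D_n;B_n).$$
With~\eqref{core}, this yields a second bound,
$$\beta_n\le4K\Big(2\big(\cE(Z_{r_n})\cE(G_n)\big)^{1/2}+2K\pi(V|L_{r_n}|)+\psi(r_n/2)+\gamma_n\Big).$$
Use the first bound when $r_n^4\pi(J_0^n)\le1$. Along the remaining indices $r_n\to\infty$, and we use the second bound and Lemma~\ref{cutoff}. This gives
$$\beta_n\le\eta_n\big(1+\cE(G_n)^{1/2}\big)\qquad\text{with }\eta_n\to0.$$
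On the other hand, $\cE(G_n)=\pi(G_nD_n)\le2K(\psi(0)+\gamma_n)+\beta_n$. Hence $\cE(G_n)$ is bounded and $\beta_n\to0$.

\emph{Step 2: large values.} Apply Lemma~\ref{chain} to $G_n$ and $\theta(s)=s-[s]_M$. We have $|\theta(G_n)|\le|G_n|1_{\{V>M/(2K)\}}$, so~\eqref{core} and Step~1 give
\begin{equation}\label{UI}
\limsup_{n\to\infty}\cE(G_n-[G_n]_M)\le2K\psi\big(M/(2K)\big).
\end{equation}

\emph{Step 3: the residual.} By~\eqref{resid} and Step~1,
$$\pi(|D_n-F+c_n|)\le\gamma_n+\big(2\pi(J_0^n)\cE(G_n)\big)^{1/2}+(1+2b)\pi(f;J_0^n)\to0.$$
Since $\pi(D_n)=0$, this forces $c_n\to\pi(F)$. Thus $H_n:=\hat F-G_n$ satisfies $\pi(|H_n-PH_n|)=\pi(|\bar F-D_n|)\to0$.

\emph{Step 4: conclusion.} Let $\Omega_s:=\{V(\Phi_0)\le s,\ V(\Phi_1)\le s\}$. As $|H_n|\le3KV$, Lemma~\ref{chain} and Step~3 give
$$\EE[(\nabla H_n)^2;\Omega_s]\le2\cE([H_n]_{3Ks})\le6Ks\,\pi(|H_n-PH_n|)\to0.$$
Off $\Omega_s$ write $H_n=\hat F-[G_n]_M-(G_n-[G_n]_M)$. By~\eqref{UI},
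$$\limsup_{n\to\infty}2\cE(H_n)\le3\EE[(\nabla\hat F)^2;\Omega_s^c]+12M^2\PP(\Omega_s^c)+12K\psi\big(M/(2K)\big).$$
Let $s\to\infty$ and then $M\to\infty$. The theorem follows from~\eqref{mart}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{cont}}]
For a Lebesgue null set $N$, invariance gives $\pi(\bar\kappa;N)=0$. So $\pi$ has a density. If $\hat F$ is a.e.\ constant, a single cell suffices.

Otherwise take $l<u$ strictly between the essential infimum and supremum of $\hat F$, and let $G_0:=\max(l,\min(\hat F,u))$. With $H:=\hat F-G_0$, the variance in~\eqref{mart} equals $\frac12\EE[(H(Y)-H(Y'))^2]$, where $Y$ and $Y'$ are conditionally independent with law $P(\Phi_0,\cdot)$. The integrand is dominated by the integrable variable $(\hat F(Y)-\hat F(Y'))^2$. So $\sigma_{F+PG_0-G_0}\to0$ as $l$ and $u$ approach the essential bounds.

For bounded $G$ define the continuous function
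$$\Gamma_G(x):=\frac1{\bar\kappa(x)}\Big(\bar F(x)+\int\kappa(x,y)G(y)dy\Big),\qquad\text{so that}\quad\Delta(G)=\bar\kappa\,(\Gamma_G-G).$$
Let $U:=(\hat F-u)^+$. The increment $\nabla\hat F$ is integrable, hence so is $\nabla U$. Almost everywhere on $\{\hat F>u\}$ we have $\Delta(G_0)=H-PH\ge U-PU$. By~\eqref{zero} and $\kappa>0$,
$$\pi(\Delta(G_0);\hat F>u)\ge\pi(U-PU;\hat F>u)=\pi(PU;\hat F\le u)>0.$$
Hence $\sup\Gamma_{G_0}>u$. By symmetry, $\inf\Gamma_{G_0}<l$.

Choose a step function $G$ with distinct values $g_0,\dots,g_m\in[l,u]$ and level sets of positive Lebesgue measure, such that $|G-G_0|\le\eta$ Lebesgue-a.e. Then $|\Gamma_G-\Gamma_{G_0}|\le\eta$. For small $\eta$, the intermediate value theorem gives points $a_j$, necessarily distinct, with $\Gamma_G(a_j)=g_j$. Redefine $G(a_j):=g_j$, which does not affect $\Gamma_G$.

The level sets of $G$ and the points $a_j$ form an allotment $\XX$. It is proper because $p$ has positive entries. Since $\Delta(G)(a_j)=0$ for all $j$, \eqref{colloc} shows that $G$ is its output. By~\eqref{mart}, $\sigma(\XX)\le\sigma_{F+PG_0-G_0}+\eta$, and this can be made arbitrarily small.
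\end{proof}

\subsection{The geometrically ergodic case}\label{sec:geom}
We now deduce~\cite[Thm~2.6]{MV}. Assume A1--A3 and~\eqref{exh}, and let $F$ be a.e.\ continuous with $F/W$ bounded. Put
\begin{equation}\label{geomV}
V:=W/(1-\lambda),\qquad f:=W,\qquad b:=b_0/(1-\lambda).
\end{equation}
Then B1 holds, because $\kappa$ is bounded away from zero on compact sets, and B2 holds because $\pi(V^2)<\infty$. As $PV/f$ is bounded, there is $\varrho\in(1,2]$ such that $W\circ a\le\varrho W$ implies both inequalities in C1. So C1 follows from~\eqref{exh}, and so does $\pi(J_0^n)\to0$.

The points $x$ and $a^n(x)$ lie in the same cell. Hence~\eqref{kernel} and $V\circ a^n\le2V$ give
\begin{equation}\label{omega}
\omega_n(x)\le|F(x)-F(a^n(x))|+2\int\big(V(x)+V(y)\big)\,|\kappa(x,y)-\kappa(a^n(x),y)|\,dy.
\end{equation}
This tends to zero a.e.\ by~\eqref{L1}. Also $\omega_n\le|F|+|F|\circ a^n+2PV+2(PV)\circ a^n$, which is at most a fixed multiple of $W$. The DCT gives C2, and Theorem~\ref{drift} applies.

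\section{The rate of decay of asymptotic variances}\label{sec:rate}

Under A1--A3 and regularity conditions, \cite[Thm~4.1]{MV} bounds $\sigma^2(\XX_n)$ by a multiple of $\max\{\delta_n^2,\pi(W^2;J_0^n)\}$. With $m$ cells in $\RR^d$, this bound is at best of order $m^{-2/d}$. The next theorem identifies the optimal order.

\begin{thm}\label{rate}
Assume A1--A3 and let $F/W$ be bounded.
\begin{enumerate}[(a)]
\item Suppose that $F/W^\beta$ is bounded for some $\beta\in(0,1)$. Then there is $C_0$ such that, for every $m\ge1$, some proper allotment with at most $m$ cells has $\sigma^2(\XX)\le C_0m^{-2}$.
\item Suppose that $\hat F$ is Lipschitz and non-constant on a closed cube $Q$ with edges parallel to the axes. Let $N(\XX)$ be the largest number of cells met by an axis-parallel segment in $Q$. Then there is $c_0>0$ such that $\sigma^2(\XX)\ge c_0N(\XX)^{-2}$ for every proper allotment.
\end{enumerate}
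\end{thm}

\begin{rema}
\begin{enumerate}[(i)]
\item When both parts apply, the best variance with $m$ cells is of exact order $m^{-2}$. The cells used in (a) depend on $\hat F$. For a cubic grid of side $\delta$ we have $N(\XX)=O(1/\delta)$, so no choice of representatives improves on the order $\delta^2$.
\item The hypothesis of (b) holds if $\pi$ and $F$ are locally Lipschitz, $F$ is non-constant, and $q(x,y)=q^*(y-x)$ with $q^*$ even and Lipschitz. Indeed, in this case
$$\kappa(x,y)=q^*(y-x)\,\pi(y)\min\{1/\pi(x),1/\pi(y)\}.$$
So $\kappa(x,y)/\pi(y)$ is locally Lipschitz in $x$, uniformly in $y$, and~\eqref{solve} shows that $\hat F$ is locally Lipschitz. This covers the examples in~\cite[Sec.~5.2]{MV}.
\end{enumerate}
\end{rema}

\subsection{Proof}
(a) Jensen's inequality gives $PW^\beta\le\lambda^\beta W^\beta+b_0^\beta1_C$. By Lemma~\ref{apriori} we may take $|\hat F|\le K_\beta W^\beta$ for some constant $K_\beta$. Let $\varrho$ be as in Section~\ref{sec:geom}. Given $\eta\in(0,1)$, let $\ell$ be the least integer with $\varrho^{\ell(1-\beta)}\ge1/\eta$.

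Put $J_0:=\{W\ge\varrho^\ell\}$ and choose $a_0\in J_0$ with $W(a_0)\le\varrho\inf_{J_0}W$. For $0\le k<\ell$, divide the shell $\{\varrho^k\le W<\varrho^{k+1}\}$ according to the integer part of $\hat F/(\eta\varrho^k)$, and choose any representatives in the non-empty pieces. The number of cells is at most
$$1+\sum_{k<\ell}\big(2+2K_\beta\varrho^{\beta(k+1)-k}/\eta\big)=O(1/\eta).$$
We have $W\circ a\le\varrho W$. So Lemma~\ref{apriori} applies to $p$ with the data~\eqref{geomV}, and the allotment is proper.

On the shells $|\hat F\circ a-\hat F|\le\eta W$. On $J_0$ we have $|\hat F\circ a-\hat F|\le3K_\beta W^\beta\le3K_\beta\eta W$. Hence $r:=P(\hat F\circ a-\hat F)$ satisfies $|r|\le O(\eta)W$. If $G$ is the output, then by~\eqref{colloc} and~\eqref{PE} the restriction of $G-\hat F$ to the representatives solves the Poisson equation for $p$ and $r$. By Lemma~\ref{apriori}, after adding a constant to $G$ we have $|G-\hat F\circ a|\le O(\eta)W\circ a$. Therefore $|G-\hat F|\le O(\eta)W$, and~\eqref{mart} gives $\sigma^2(\XX)=O(\eta^2)$. Take $\eta$ proportional to $1/m$ for large $m$, and use a single cell for small $m$.

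(b) Let $G$ be the output. By~\eqref{mart} and~\eqref{kernel},
$$\sigma^2(\XX)\ge\pi(Q)\inf_{Q\times Q}\kappa\cdot\inf_{s\in\RR}\int_Q(\hat F-G-s)^2dy.$$
The function $\hat F$ is non-constant on some axis-parallel segment crossing $Q$. By continuity there is $h>0$ such that, on all nearby parallel segments, the range of $\hat F$ contains an interval $I$ of length $h$.

On such a segment $S$, the values of $G+s$ form a set $\Sigma$ of at most $N=N(\XX)$ points. If $L$ is the Lipschitz constant of $\hat F$, a change of variables gives
$$\int_S(\hat F-G-s)^2\ge\frac1L\int_I\operatorname{dist}(y,\Sigma)^2dy\ge\frac{h^3}{12LN^2}.$$
For the last inequality, split $I$ into at most $N$ intervals according to the nearest point of $\Sigma$. An interval of length $h_i$ contributes at least $h_i^3/12$, and $\sum_i h_i^3\ge h^3/N^2$. Integrating over the segments proves (b).\qed

\section{Applications and limits of the Scheme}\label{sec:app}

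\subsection{Polynomial drift}
Samplers for heavy-tailed targets typically satisfy a drift condition of the following kind, see~\cite{JR02,JR07}.

\begin{prop}
Let $W\ge1$ satisfy $PW\le W-cW^\alpha+b_01_C$, with $c,b_0>0$ and $\alpha\in(1/2,1)$. Suppose that $W$ is bounded on $C$ and that $P(x,\cdot)\ge\varepsilon\nu$ on $C$. Then, for every $\gamma\in[0,\alpha-1/2)$, B1--B2 hold with $f=W^\gamma$ and $V$ a multiple of $W^{1+\gamma-\alpha}$.
\end{prop}

\begin{proof}
Put $\eta:=1+\gamma-\alpha\in(0,1/2)$. As in~\cite{JR02}, concavity gives $PW^\eta\le W^\eta-c\eta W^\gamma+b_01_C$, which is B1 after scaling.

For $x>0$, the weighted arithmetic-geometric mean inequality gives $(1-\eta)x^{2\eta}\le\eta x+(1-2\eta)x^\eta$. Equivalently,
$$(1-2\eta)(x^\eta-1)^2\le1-x^{2\eta}+2\eta(x-1).$$
Substitute $W(\Phi_1)/W(\Phi_0)$ for $x$, multiply by $W(\Phi_0)^{2\eta}$ and condition on $\Phi_0=y$. This gives
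$$(1-2\eta)\,\EE_y[(\nabla W^\eta)^2]\le W^{2\eta}(y)-PW^{2\eta}(y)+b_0.$$
By~\cite[Thm~14.3.7]{MT}, an inequality $h\le U-PU+b_0$ with finite $h,U\ge0$ implies $\pi(h)\le b_0$. Hence $\cE(W^\eta)<\infty$.
\end{proof}

\subsection{The range of Theorem~\ref{drift}}

\begin{prop}\label{range}
Assume A2--A3 and let $f\ge1$ be continuous. Then B1--B2 hold with some locally bounded $V$ if and only if every continuous $F$ with $|F|\le f$ satisfies~\eqref{FV}.
\end{prop}

\begin{proof}
Assume B1--B2 and $|F|\le f$. Since $f\le V+b$, \eqref{moments} gives $F\in L^2(\pi)$. For bounded $v$, \eqref{green} and reversibility give $\Lambda(v)=2\cE(\hat F,v)-\cE(v)\le\cE(\hat F)$. So $\Lambda^*\le\cE(\hat F)<\infty$.

Conversely, let $C$ be the closed unit ball. Choose a continuous $f_0$, supported in $C$, with $\pi(f_0)=\pi(f)$. Then $F:=f-f_0$ has mean zero and satisfies~\eqref{FV}, because $F/f$ is bounded. The sets $A_n:=\{1<|x|\le n\}$ are cores, and $v_n:=R_{A_n}f=R_{A_n}\bar F$ satisfies
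$$\cE(v_n)=\pi(fv_n)=\Lambda(v_n)\le\Lambda^*.$$
So the increasing limit $v$ of the $v_n$ has $\pi(v)\le\Lambda^*$ and $\cE(v)\le\Lambda^*$. By~\eqref{solve},
$$v_n(x)\le\big(f(x)+\|q\|_\infty\Lambda^*/\pi(x)\big)/\bar\kappa(x),$$
so $v$ is locally bounded. Off $C$ we have $Pv=v-f$. On $C$, $v$ vanishes and $Pv(x)\le\|q\|_\infty\Lambda^*/\pi(x)$ is bounded. Thus $V:=1+v$ satisfies B1--B2.
\end{proof}

\subsection{An example in which exhaustive allotments fail}
Let $W(x):=1+x^2$ on $\RR$ and let $\pi\propto1/W$ be the Cauchy density. Then $\nu:=2\pi/W$ is also a probability density, and $\nu(W)=2$. Take a continuous density $\phi$ supported in $[1,2]$ and put
$$q(x,y):=\nu(y)/W(x)+\big(1-1/W(x)\big)\phi(y-x).$$
Conditions A2--A3 hold. The function $\pi(x)\nu(y)/W(x)$ is symmetric, and at most one of $\phi(y-x)$ and $\phi(x-y)$ is non-zero. Hence $\kappa(x,y)=\nu(y)/W(x)$ and
$$G-PG=(G-\nu(G))/W,\qquad\cE(G)=\tfrac12\Var_\nu(G).$$
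In particular B1 holds with $V=2W$, $f=1$, $b=3$ and $C=\{W\le4\}$, while B2 fails.

Let $F$ be odd and continuous, with $|F|\le1$, $\int F^2dx<\infty$ and $F(n)=1$ for all integers $n\ge1$.

\begin{prop}\label{counter}
The function $F$ satisfies~\eqref{FV}. Let $J_0^n=\{|x|\ge n\}$ and $a_0^n=n$. Partition $(-n,n)$ into intervals with mesh tending to zero, and choose any representatives. Then $(\XX_n)$ is exhaustive for $W$, but $\sigma^2(\XX_n)\to\infty$.
\end{prop}

\begin{proof}
Note that $WF\in L^2(\nu)$ and $\nu(WF)=2\pi(F)=0$. For bounded $G$ with $\nu(G)=0$, put $H:=WF-G$. Then $\Delta(G)=H/W$ and
$$\|\Delta(G)\|_{-1}^2=\sup_v\big(\nu(Hv)-\tfrac12\Var_\nu(v)\big)=\tfrac12\nu(H^2),\qquad\pi(\Delta(G)^2)\le\tfrac12\nu(H^2).$$
The case $G=0$ gives~\eqref{FV}. In general, \eqref{KV} gives $\sigma^2_{F+PG-G}\ge\frac12\nu(H^2)$.

Condition~\eqref{exh} holds because $|(\log W)'|\le1$. By~\eqref{colloc}, the output with $\nu(G_n)=0$ is $G_n=(W(F-c_n))\circ a^n$. The DCT gives
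$$c_n=\frac{\nu((WF)\circ a^n)}{\nu(W\circ a^n)}\to0.$$
On $J_0^n$ we have $G_n=(1-c_n)(1+n^2)$, while $\nu(J_0^n)$ is of order $n^{-3}$. So $\nu(G_n^2)\to\infty$, and hence $\nu((WF-G_n)^2)\to\infty$.
\end{proof}

By the construction in Proposition~\ref{exist2}, these allotments can be taken to be consistent. So B2 cannot be omitted from Theorem~\ref{drift}. On the other hand, Corollary~\ref{MHcor} applies with $A_n=(-n,n)$. If a central point is added to $J_0^n$ and made its representative, all sufficiently fine partitions give $\sigma^2(\XX_n)\to0$.

\appendix
\section{Existence of allotments}\label{app}

\begin{prop}\label{exist}
For every core $A$ and $z\in A$ there are allotments anchored at $(A,z)$ with arbitrarily small defect. Moreover, either there are cores $A_n$ with $\pi(A_n)\to1$, or some proper allotment has $\sigma^2(\XX)=0$.
\end{prop}

\begin{proof}
The functions $t_A$ and $w$ are bounded. Dividing $A\setminus\{z\}$ according to the integer parts of $t_A/\eta$ and $w/\eta$ therefore gives finitely many cells. For this partition or any refinement of it, and for any representatives, $\rho\le2\eta$. This proves the first claim.

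Suppose that there are sets $B$ of arbitrarily small positive measure. By ergodicity, the chain hits such a set almost surely from $\pi$-a.e.\ starting point. Let $A$ consist of those $x\notin B$ with $|F(x)|\le N$ from which $B$ is hit within $N$ steps with probability at least $1/2$. The Markov property gives $t_A\le2N$, and $\pi(A)\to1-\pi(B)$ as $N\to\infty$. This gives the cores.

Otherwise $\cX$ is a finite disjoint union of atoms $J_0,\dots,J_m$ of the measure $\pi$. The functions $F$ and $P(\cdot,J_i)$ are a.e.\ constant on each $J_j$. Choose $a_j\in J_j$ at which they take these constant values. Then $p$ is irreducible by ergodicity, and the output solves~\eqref{PE} $\pi$-a.e.
\end{proof}

\begin{prop}\label{exist2}
Assume A2--A3 and B1, with $V$ locally bounded. Let $F$ be a.e.\ continuous with $F/f$ bounded. If B2 holds, or if $P$, $V$ and $F$ are as in Proposition~\ref{counter}, then a consistent sequence exists.
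\end{prop}

\begin{proof}
Let $J_0^n:=\{|x|\ge n\}$, partition its complement, and choose representatives with $V(a_j^n)\le\inf_{J_j^n}V+1/2$. Then $V\circ a^n\le V+1/2$, which gives C1.

The map $x\mapsto\kappa(x,\cdot)$ is continuous in $L^1(V(y)dy)$. Under B2 this follows from~\eqref{L1} and~\eqref{moments}. In the example it follows from $\kappa(x,y)=\nu(y)/W(x)$ and $\nu(V)<\infty$. Also $F$ is locally bounded, since $f\le V+b$. So, for fixed $n$, the right-hand side of~\eqref{omega} is bounded on $\{|x|<n\}$ uniformly over partitions, and tends to zero a.e.\ with the mesh. By the DCT, a sufficiently small mesh gives $\pi(V\omega_n;\RR^d\setminus J_0^n)\le1/n$, and C2 follows.
\end{proof}

\end{document}
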